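\documentclass[letterpaper, reqno, 11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem*{assume}{Standing assumption}
\newcommand{\G}{\mathcal G}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Heat kernels do not expand from any root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that on every infinite connected graph of bounded degree, and from every starting vertex, the Cheeger constant of the distribution of simple random walk at time $n$ tends to zero. This answers a question of Fraczyk and van Limbeek. We also find the rate: it is $O(n^{-1/2})$ along a subsequence, and at all times if the graph is vertex-transitive or nonamenable. The exponent is optimal, and for general graphs no rate holds at all times. Finally, we verify Benjamini's conjecture on metric balls for graphs of purely exponential growth.
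\end{abstract}

\maketitle

\section{Introduction}

Expanders are finite graphs of bounded degree in which no set of at most half the vertices can be cut off cheaply. Benjamini asked whether one infinite graph can have this property around every vertex and at every radius. Call an infinite connected graph $\G$ of bounded degree an \textbf{$\varepsilon$-expander at all scales} if, for every ball $B$ and every $A\subset B$ with $|A|\le |B|/2$, at least $\varepsilon|A|$ vertices of $B\setminus A$ have a neighbor in $A$.

\begin{conj}[Benjamini, see \cite{BK,FvL}]\label{conj}
For $\varepsilon>0$, no graph is an $\varepsilon$-expander at all scales.
\end{conj}

Graphs with Property A satisfy the conjecture, by \cite{BNSWW}. It is essential to let the center of the ball vary: if an expander is placed on each level of a binary tree, the balls around the root are uniform expanders \cite{BK}.

Fraczyk and van Limbeek \cite{FvL} introduced the version of the problem in which balls are replaced by heat kernels. Fix a root $o\in\G$ and let $\mu_n$ be the law at time $n$ of simple random walk started at $o$. For $A\subset\G$, let $\partial A$ be the set of endpoints of the edges between $A$ and its complement.

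\begin{dfn}
The \emph{Cheeger constant of the heat kernel} at time $n$ is
$$h_n=h_n(\G,o):=\inf\Big\{\frac{\mu_n(\partial A)}{\mu_n(A)} \;\Big|\; 0<\mu_n(A)\le \tfrac12\Big\}.$$
The heat kernel on $(\G,o)$ is \emph{expanding} if $\inf_n h_n>0$.
\end{dfn}

The main theorem of \cite{FvL} is that $\inf_o\inf_n h_n(\G,o)=0$. It is proved by passing to a stationary random limit of $\G$, so it gives no information about a prescribed root. The authors ask whether some rooted graph has an expanding heat kernel \cite[Question 1.6]{FvL}. We show that none does, and that expansion fails at all large times.

\begin{thm}\label{thm:main}
Let $\G$ be an infinite connected graph of bounded degree. Then $\lim_{n\to\infty}h_n(\G,o)=0$ for every vertex $o$.
\end{thm}

\begin{rmk}
Our $\partial A$ is the union of the inner and outer vertex boundaries, so our upper bounds hold for either one alone. In particular they do not exploit the parity of the walk on a bipartite graph.
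\end{rmk}

\subsection*{Rates of decay}
The argument of \cite{FvL} is not quantitative. A quantitative form of the problem was raised in \cite{Wang}, motivated by slow thermalization. We obtain the best possible rate, and it is witnessed by sets of definite measure.

\begin{thm}\label{thm:rate}
For every $d$ there is a constant $C$ with the following property. If $(\G,o)$ is an infinite connected rooted graph with degrees at most $d$, then for infinitely many $n$ there is $A\subset \G$ with
$$\tfrac1{10}\le\mu_n(A)\le\tfrac12\qquad\text{and}\qquad \mu_n(\partial A)\le C/\sqrt n .$$
\end{thm}

For two large classes, one of which contains all infinite Cayley graphs, no subsequence is needed.

\begin{thm}\label{thm:all}
Let $\G$ be an infinite connected graph of bounded degree that is nonamenable or vertex-transitive. Then $h_n(\G,o)=O(n^{-1/2})$ for every $o$.
\end{thm}

The exponent cannot be improved, and neither can Theorem \ref{thm:main}.

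\begin{prop}\label{prop:sharp}
The following hold, even if $\partial A$ is replaced by the inner or the outer boundary.
\begin{enumerate}
\item On $\mathbb Z$ with two loops at each vertex, $\inf_{n\ge1}\sqrt n\,h_n>0$.
\item There is $d$ such that for every sequence $\epsilon_n\to0$, some infinite connected $d$-regular rooted graph has $h_n\ge\epsilon_n$ for infinitely many $n$.
\end{enumerate}
\end{prop}

The proofs use the fact that the distribution of the walk, averaged over two consecutive times, changes by only $O(n^{-1/2})$ per step, although it must eventually disperse. Several tools are borrowed. The binomial decomposition in Lemma \ref{lem:time} is a standard device from ratio limit theorems \cite{KO}. The identity \eqref{eq:diss} underlies conductance bounds on mixing times \cite{Fill,LS}; we apply it with a reference measure that moves in time. For transitive graphs we use the spectral embedding of \cite{LO}, much as Lee and Peres \cite{LP} use harmonic maps. Salez \cite{Salez} and Hutchcroft--Lopez \cite{HL} also derive non-expansion from random walks. They work with counting measure and need walks from neighboring vertices to be close in law, which we do not assume.

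\subsection*{Metric balls}
We do not settle Conjecture \ref{conj}, but we restrict the growth of a counterexample. The function $V(n):=\max_x|B(x,n)|$ is submultiplicative. Hence $\omega:=\lim V(n)^{1/n}$ exists and $V(n)\ge\omega^n$ for all $n$.

\begin{thm}\label{thm:balls}
Let $\G$ be an $\varepsilon$-expander at all scales with degrees at most $d$. There is $p=p(d,\varepsilon)$ such that for every $K\ge2$, at most $K^p$ radii $n$ satisfy $V(n)\le K\omega^n$. In particular, Conjecture \ref{conj} holds for all graphs with $\liminf V(n)/\omega^n<\infty$.
\end{thm}

\subsection{Outline of the paper}
Section \ref{sec:prelim} collects estimates on random walks. In Section \ref{sec:special} we treat nonamenable and transitive graphs (Theorem \ref{thm:all}). Section \ref{sec:ratio} shows that ratios of heat kernels have level sets with small boundary, and Section \ref{sec:main} proves Theorems \ref{thm:main} and \ref{thm:rate}. The examples are in Section \ref{sec:lower}. Section \ref{sec:balls}, which is independent of the others, proves Theorem \ref{thm:balls}.

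\section{Random walks and level sets}\label{sec:prelim}

\subsection{Preliminaries}
Loops and multiple edges are allowed. Let $e(x,y)$ be the number of edges joining $x$ and $y$, let $\pi(x):=\sum_y e(x,y)$ be the degree, and let $P(x,y):=e(x,y)/\pi(x)$.

\begin{assume}
$\G$ is infinite and connected, with degrees at most $d$. The letter $C$ denotes constants that depend only on $d$.
\end{assume}

We use two classical facts \cite[Sections 10 and 14]{Woess}. First,
\begin{equation}\label{eq:decay}
\max_x\mu_n(x)=O(n^{-1/2}).
\end{equation}
Second, the norm $\rho$ of $P$ on $\ell^2(\pi)$ equals $\lim\mu_{2n}(o)^{1/2n}$, and $\rho=1$ if and only if $\G$ is \textbf{amenable}. This means that for every $\delta>0$ there is a finite nonempty set $F$ with at most $\delta\pi(F)$ edges leaving it.

For $f\colon\G\to\mathbb R$ put $|\nabla f|(x):=\max_{y\sim x}|f(y)-f(x)|$. A vertex $x$ lies in $\partial\{f>s\}$ only if $|s-f(x)|\le|\nabla f|(x)$. So every measure $m$ satisfies the coarea inequality
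\begin{equation}\label{eq:coarea}
\int_{\mathbb R} m(\partial\{f>s\})\,ds\le 2\sum_x m(x)|\nabla f|(x).
\end{equation}

To remove parity effects we work with $\nu_n:=\frac12(\mu_n+\mu_{n+1})$, which also satisfies $\nu_{n+1}=\nu_nP$. The walk can enter or leave $A$ only from $\partial A$, so
\begin{equation}\label{eq:munu}
\mu_n(\partial A)\le2\nu_n(\partial A)\qquad\text{and}\qquad|\mu_n(A)-\nu_n(A)|\le\nu_n(\partial A).
\end{equation}

\subsection{Regularity in time}

\begin{lem}\label{lem:time}
For all $n\ge1$, $S\subset\G$ and $\delta\in(0,1)$:
\begin{enumerate}
\item $\|\nu_{n+1}-\nu_n\|_1\le C/\sqrt n$,
\item $\mu_n(S)\le \frac{C}{\sqrt n}\sum_{k\ge0}\mu_k(S)$,
\item $|\nu_{n+1}(S)-\nu_n(S)|\le\delta\,\nu_n(S)+d\,e^{-\delta^2n/(4d^2)}$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $P^2(x,x)\ge 1/d$, we can write $P^2=\frac1dI+(1-\frac1d)Q$ with $Q$ stochastic. Let $b_m$ be the binomial distribution with parameters $m$ and $1-\frac1d$. For $n=2m+i$ with $i\in\{0,1\}$ we have
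$$\mu_n=\sum_j b_m(j)\,\mu_iQ^j,\qquad \nu_{n+1}-\nu_n=\frac12\sum_j\big(b_{m+1}(j)-b_m(j)\big)\,\mu_iQ^j.$$
By unimodality, $\|b_{m+1}-b_m\|_1\le2\max b_m\le C/\sqrt n$, which gives (1). For each $j$ we have $\sum_m b_m(j)=\frac d{d-1}\ge1$. Hence $\sum_j\mu_iQ^j\le\sum_k\mu_k$, which gives (2).

For (3), note that $b_m(j)/b_{m+1}(j)=d(m+1-j)/(m+1)\in[0,d]$. When this ratio is within $\delta/2$ of $1$, we have $|b_{m+1}(j)-b_m(j)|\le\delta b_m(j)$. By Hoeffding's inequality the other values of $j$ have $b_{m+1}$-mass at most $2e^{-\delta^2(m+1)/(2d^2)}$, and for them $|b_{m+1}(j)-b_m(j)|\le d\,b_{m+1}(j)$. Now sum over $j$, using $m+1\ge n/2$ and $\mu_n\le2\nu_n$.
\end{proof}

\section{Nonamenable and transitive graphs}\label{sec:special}

Theorem \ref{thm:all} follows from the two propositions of this section.

\subsection{Nonamenable graphs}
Here we can prescribe the measure of the set. Taking $a=\frac12$ below gives $h_n=O(n^{-1/2})$.

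\begin{prop}\label{prop:nonam}
Suppose $\rho<1$, and put $\beta_n:=C/((1-\rho)\sqrt n)$ for a suitable $C$. For all $n\ge1$ and $a\in(0,1)$ there is $A\subset\G$ with $a-\beta_n\le\mu_n(A)\le a$ and $\mu_n(\partial A)\le\beta_n$.
\end{prop}

\begin{proof}
Let $\lambda:=(1+\rho)/2$ and $u(x):=\sum_{k\ge0}\lambda^{-k}P^k(x,o)$. The series converges since $P^k(x,o)\le\sqrt d\,\rho^k$. The function $u$ is positive and $Pu\le\lambda u$. In particular $u(y)\le d\,u(x)$ whenever $y\sim x$.

Choose $s>0$ with $\mu_n(u>s)\le a\le\mu_n(u\ge s)$. Put $A:=\{u>s\}$ and $S:=\{s/d\le u\le ds\}$. Then $S$ contains both $\partial A$ and $\{u=s\}$, so it suffices to show $\mu_n(S)\le\beta_n$. For $x\in S$,
$$P^k(x,S)\le\frac ds\,P^ku(x)\le d^2\lambda^k.$$
The Markov property at the first visit to $S$ gives $\sum_k\mu_k(S)\le d^2/(1-\lambda)$. Now apply Lemma \ref{lem:time}(2).
\end{proof}

\subsection{Amenable transitive graphs}

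\begin{prop}
If $\G$ is amenable and vertex-transitive, then $h_n\le16\sqrt{d/n}$ for all $n\ge d$.
\end{prop}

\begin{proof}
The operator $P$ is self-adjoint on $\ell^2(\G)$. By amenability $1$ lies in its spectrum, and by the maximum principle $1$ is not an eigenvalue. Let $\Pi\neq0$ be the spectral projection for $[1-\frac1{2n},1]$ and put $F(x):=\Pi\delta_x$. By transitivity the spectral measure $\sigma$ of $F(x)$ does not depend on $x$. It follows that $\kappa:=\int(1-\lambda)\,d\sigma(\lambda)>0$, and that for every $x$
$$\sum_yP(x,y)\|F(x)-F(y)\|^2=2\kappa.$$
Since $1-\lambda^{2n}\ge n(1-\lambda)$ on the support of $\sigma$, we also have
$$\sum_x\mu_n(x)\|F(x)\|^2-\Big\|\sum_x\mu_n(x)F(x)\Big\|^2=\int(1-\lambda^{2n})\,d\sigma\ge n\kappa .$$

From now on, norms and variances are taken with respect to $\mu_n$. Summed over the coordinates $f$ of $F$, the two displays give $\sum_f\|\nabla f\|^2\le2d\kappa$ and $\sum_f\Var f\ge n\kappa$. So some coordinate has $\Var f>0$ and $\|\nabla f\|^2\le\frac{2d}n\Var f$.

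We finish with Cheeger's argument. Subtract a median from $f$, and let $g$ be the positive or negative part, whichever has larger norm. Then $\mu_n(g>0)\le\frac12$ and $\|g\|^2\ge\frac12\Var f$, so $\|\nabla g\|\le2\sqrt{d/n}\,\|g\|$. Apply \eqref{eq:coarea} to $g^2$, using $|\nabla g^2|\le|\nabla g|(2g+|\nabla g|)$:
$$h_n\|g\|^2\le4\|g\|\,\|\nabla g\|+2\|\nabla g\|^2\le\big(8\sqrt{d/n}+8d/n\big)\|g\|^2.\qedhere$$
\end{proof}

\section{Ratios of heat kernels}\label{sec:ratio}

We compare $\nu_n$ with a second solution $q_n$ of the equation $q_{n+1}=q_nP$, and we measure boundaries with a measure $r_n$. There are two choices:
\begin{enumerate}
\item[(a)] $q_n:=\nu_{n+s}$ for a fixed integer $s\ge0$, and $r_n:=\nu_n+\nu_{n+s}$;
\item[(b)] $q_n:=a\pi$ for a fixed $a>0$, and $r_n:=\nu_n$.
\end{enumerate}
In both cases put $m_n:=\nu_n+q_n$ and $f_n:=\nu_n/m_n$, with $0/0:=0$. Let
$$J_n:=\sum_x\nu_n(x)f_n(x)=\sum_xm_n(x)f_n(x)^2\in[0,1].$$

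\begin{lem}\label{lem:ratio}
The sequence $J_n$ is nonincreasing. For every integer $t\ge1$ and every interval $I\subset(0,1)$, there are $n\in(t,2t]$ and $\theta\in I$ such that
$$r_n(\partial\{f_n>\theta\})\le\frac{C}{|I|\sqrt t}.$$
The constant does not depend on $s$ or $a$.
\end{lem}

\begin{proof}
Expanding the square, and using $m_nf_n=\nu_n$ and $m_nP=m_{n+1}$, we get
\begin{equation}\label{eq:diss}
\sum_{x,y}m_n(x)P(x,y)\big(f_n(x)-f_{n+1}(y)\big)^2=J_n-J_{n+1}.
\end{equation}
Thus $J_n$ is nonincreasing, and $J_n-J_{n+1}\le1/t$ for some $n\in[t,2t)$.

Put $g(x):=\max_{y\sim x}|f_n(x)-f_{n+1}(y)|$. Then $\sum m_ng^2\le d/t$ by \eqref{eq:diss}. Since $r_n\le m_n$ and $r_n$ has mass at most $2$, Cauchy--Schwarz gives $\sum r_ng\le\sqrt{2d/t}$. Next,
$$m_n(f_{n+1}-f_n)=(m_n-m_{n+1})f_{n+1}+(\nu_{n+1}-\nu_n),$$
so $\sum r_n|f_{n+1}-f_n|\le C/\sqrt t$ by Lemma \ref{lem:time}(1). As $|\nabla f_{n+1}|\le g+|f_{n+1}-f_n|$, we obtain $\sum r_n|\nabla f_{n+1}|\le C/\sqrt t$.

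Finally, $|\nabla f_{n+1}|\le1$ and $\|r_{n+1}-r_n\|_1\le C/\sqrt t$, so the same bound holds with $r_{n+1}$ in place of $r_n$. The lemma follows from \eqref{eq:coarea} at time $n+1$.
\end{proof}

\section{Proof of the main theorems}\label{sec:main}

\subsection{Non-expansion at all large times}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:nonam} we may assume that $\G$ is amenable. Fix a small $\delta>0$ and a finite nonempty set $F$ with at most $\delta\pi(F)$ edges leaving it. We will find the required set inside $F$, using a discrete form of the logarithmic Caccioppoli inequality.

Put $U:=\nu_n/\pi$, so that $PU=\nu_{n+1}/\pi$ by reversibility. If $x$ is at distance $k$ from $o$, then $\mu_{2m+k}(x)\ge d^{-k}\mu_{2m}(o)$. Since $\rho=1$, it follows that $\nu_n(x)\ge e^{-o(n)}$ for each fixed $x$. Lemma \ref{lem:time}(3), applied with $\delta/2$, now shows that for all large $n$
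\begin{equation}\label{eq:super}
U>0\quad\text{and}\quad PU\le(1+\delta)U\qquad\text{on }F.
\end{equation}
In particular $U(y)\le2d\,U(x)$ whenever $x\in F$ and $y\sim x$.

For an edge $xy$ inside $F$, write $\xi:=U(y)/U(x)\in[\frac1{2d},2d]$. By \eqref{eq:super},
$$\delta\pi(F)\ge\sum_{x\in F}\sum_ye(x,y)\Big(\frac{U(y)}{U(x)}-1\Big)\ge\sum_{xy\subset F}\big(\xi^{1/2}-\xi^{-1/2}\big)^2-\delta\pi(F).$$
There are at most $\pi(F)$ edges inside $F$, and $|\xi-\xi^{-1}|\le C|\xi^{1/2}-\xi^{-1/2}|$. So Cauchy--Schwarz gives $\sum_{xy\subset F}|\xi-\xi^{-1}|\le C\sqrt\delta\,\pi(F)$.

Let $f:=1/U$ on $F$ and $f:=0$ elsewhere, so that $\sum\nu_nf=\pi(F)$. The quantity $(U(x)+U(y))|f(x)-f(y)|$ equals $|\xi-\xi^{-1}|$ on an edge inside $F$, and it is at most $1+2d$ on an edge leaving $F$. Therefore
$$\sum\nu_n|\nabla f|\le d\sum_{\text{edges }xy}(U(x)+U(y))|f(x)-f(y)|\le C\sqrt\delta\sum\nu_nf.$$
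By \eqref{eq:coarea}, some nonempty set $A=\{f>s\}\subset F$ has $\nu_n(\partial A)\le C\sqrt\delta\,\nu_n(A)$. For small $\delta$, \eqref{eq:munu} then gives $\mu_n(A)>0$ and $\mu_n(\partial A)\le C\sqrt\delta\,\mu_n(A)$. Moreover $\mu_n(A)\le\mu_n(F)\le\frac12$ for large $n$, by \eqref{eq:decay}. Hence $\limsup h_n\le C\sqrt\delta$, and $\delta$ was arbitrary.
\end{proof}

\subsection{The optimal rate}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Call $A$ \emph{balanced at time $n$} if $\frac19\le\nu_n(A)\le\frac89$. It suffices to find, for arbitrarily large $n$, a balanced set with $\nu_n(\partial A)\le C/\sqrt n$. Indeed, by \eqref{eq:munu} either this set or its complement is then as required.

Let $D(t,s):=\frac12\|\nu_t-\nu_{t+s}\|_1$. Since $P$ contracts $\ell^1$, the function $D$ is nonincreasing in $t$, and hence subadditive in $s$. By \eqref{eq:decay}, $D(t,s)\to1$ as $s\to\infty$. So we can define
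$$\tau(t):=\min\{s\ge1\mid D(t,s)\ge\tfrac25\}.$$
By Lemma \ref{lem:time}(1), $D(t,s)\le\frac25+C/\sqrt t$ for all $s\le\tau(t)$. Put $R:=2^{18}$. From now on $t$ ranges over powers of two.

\smallskip
\noindent\textbf{Case 1: $\tau(t)\le Rt$ for infinitely many $t$.}
We claim that infinitely many $t$ satisfy
\begin{equation}\label{eq:goodt}
\tau(2t)\le2Rt\qquad\text{and}\qquad\tau(2t)\le3\tau(t).
\end{equation}
If not, there is $t_0$ such that for $t\ge t_0$, the bound $\tau(2t)\le2Rt$ implies $\tau(t)<\tau(2t)/3\le Rt$. Start from a time $2^jt_0$ with $\tau(2^jt_0)\le R2^jt_0$ and descend. This gives $\tau(t_0)\le(2/3)^jRt_0$ for arbitrarily large $j$, which is impossible.

Take a large $t$ satisfying \eqref{eq:goodt}, and write $\tau(2t)$ as a sum of three integers in $[0,\tau(t)]$. By subadditivity one of them, say $s$, has $D(2t,s)\ge\frac2{15}$. Thus $s\le2Rt$ and
$$\tfrac2{15}\le D(n,s)\le\tfrac25+C/\sqrt t\qquad\text{for all }n\in[t,2t].$$
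Apply Lemma \ref{lem:ratio} with choice (a) and $I=[\frac12,\frac12+\frac1{200}]$. We get $n\in(t,2t]$ and a set $A=\{f_n>\theta\}$ whose boundary has measure at most $C/\sqrt t$ under both $\nu_n$ and $\nu_{n+s}$.

The signed measure $\nu_n-\nu_{n+s}=(2f_n-1)m_n$ gives mass $D(n,s)$ to $\{f_n>\frac12\}$. It gives mass at most $\frac1{50}$ to $\{\frac12<f_n\le\theta\}$. Hence
$$\tfrac19<\tfrac2{15}-\tfrac1{50}\le\nu_n(A)-\nu_{n+s}(A)\le\tfrac25+C/\sqrt t.$$
If $\nu_n(A)\le\frac89$, then $A$ is balanced at time $n$. Otherwise it is balanced at time $n+s$. Both times lie in $(t,(2R+2)t]$, so this case is done.

\smallskip
\noindent\textbf{Case 2: $\tau(t)>Rt$ for all large $t$.}
Put $u_n:=\nu_n/\pi$. With choice (b), the quantity $J_n$ becomes
$$J_n(a)=\sum_x\nu_n(x)\frac{u_n(x)}{u_n(x)+a}.$$
As $a$ runs over $(0,\infty)$, it decreases continuously from $1$ to $0$. Define $a(n)$ by $J_n(a(n))=\frac12$. Then $a(n)\le\max u_n=O(n^{-1/2})$ by \eqref{eq:decay}. Since $\sqrt{2^{16}}>192$, there are arbitrarily large $t$ with $a(2^{17}t)\le a(2t)/192$. Fix one, and put
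$$a_1:=a(2t)/4,\qquad a_2:=4a(2^{17}t)\le a_1/12.$$

Apply Lemma \ref{lem:ratio} with choice (b) and $I=[\frac13,\frac23]$, once with $a_1$ and once with $a_2$. We get times $n_1\in(t,2t]$ and $n_2\in(2^{17}t,2^{18}t]$, and sets
$$A_i=\{u_{n_i}>b_i\}\quad\text{with}\quad a_i/2\le b_i\le2a_i\quad\text{and}\quad\nu_{n_i}(\partial A_i)\le C/\sqrt{n_i}.$$
Suppose that neither $A_i$ is balanced at time $n_i$.

If $\nu_{n_1}(A_1)<\frac19$, then $J_{n_1}(4a_1)\le\frac19+\frac13<\frac12$. This contradicts $J_{n_1}(4a_1)\ge J_{2t}(4a_1)=\frac12$. So $\nu_{n_1}(A_1)>\frac89$.

If $\nu_{n_2}(A_2)>\frac89$, then $J_{n_2}(a_2/4)\ge\frac89\cdot\frac23>\frac12$. This contradicts $J_{n_2}(a_2/4)\le J_{2^{17}t}(a_2/4)=\frac12$. So $\nu_{n_2}(A_2)<\frac19$.

On $A_1\setminus A_2$ we have $u_{n_2}\le2a_2\le u_{n_1}/3$, so $\nu_{n_2}(A_1)<\frac19+\frac13=\frac49$. Therefore
$$D(t,n_2-n_1)\ge D(n_1,n_2-n_1)\ge\nu_{n_1}(A_1)-\nu_{n_2}(A_1)>\tfrac49>\tfrac25.$$
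This is impossible, because $n_2-n_1\le Rt<\tau(t)$. So one of the sets $A_i$ is balanced.
\end{proof}

\section{Lower bounds}\label{sec:lower}

For a measure $m$, let $\mathcal E_m(A)$ be the sum of $\min(m(x),m(y))$ over the edges $xy$ between $A$ and its complement. Both the inner and the outer boundary of $A$ have measure at least $\mathcal E_m(A)/d$. So it suffices to bound $\mathcal E_m(A)$ from below.

\begin{proof}[Proof of Proposition \ref{prop:sharp}(1)]
Here $\mu_n(x)=4^{-n}\binom{2n}{n+x}$ is symmetric and log-concave. Hence for $x\ge0$,
$$\mu_n([x,\infty))\le\mu_n(x)/\mu_n(0)\le C\sqrt n\,\mu_n(x).$$
Let $A'$ be whichever of $A$ and $A^c$ misses $0$. Every point of $A'$ is separated from $0$ by an edge between $A$ and $A^c$. Summing over these edges gives $\mu_n(A')\le C\sqrt n\,\mathcal E_{\mu_n}(A)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}(2)]
The construction is a variant of the graph in \cite{BK}, with levels that alternately grow quickly and shrink slowly. Fix graphs $E_j$ on $2^j$ vertices, for $j\ge0$, with degrees at most $d_0$ and edge expansion at least $\varepsilon_0>0$ (see \cite{HLW}).

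Given nonnegative integers $j_0=0,j_1,\dots$ with $|j_{i+1}-j_i|\le1$, let the level $L_i$ be a copy of $E_{j_i}$, and put $v_i:=|L_i|$. Join consecutive levels along a bijection, or along a two-to-one map from the larger to the smaller. Add loops so that all degrees equal $d:=2(d_0+4)$. The root is the single vertex of $L_0$.

By induction, $\mu_n$ is constant on each level. Let $p_i,q_i\le\frac12$ be the probabilities of stepping from $L_i$ to $L_{i+1}$ and to $L_{i-1}$. If $\Delta_i$ is the value of $\mu_n$ on $L_i$ minus its value on $L_{i+1}$, then one step of the walk replaces $\Delta_i$ by
$$(1-p_i-q_{i+1})\Delta_i+q_i\Delta_{i-1}+p_{i+1}\Delta_{i+1}.$$
So the values of $\mu_n$, and of $\nu_n$, are nonincreasing in $i$.

We choose the $j_i$ in stages. Suppose that $j_0,\dots,j_r$ have been chosen, with $j_r=0$. Put $\kappa:=4^{-r-1}$, $\delta:=\kappa/(8d)$ and $T:=\lceil4d^2/\delta^2\rceil$. For a large integer $M$, let $m:=r+M$ and set
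$$j_{r+i}:=i\quad(0\le i\le M),\qquad j_{m+i}:=M-\lfloor i/T\rfloor\quad(0\le i\le TM).$$
Let $n:=TM$. Later stages do not affect the walk up to time $n+2$. We will bound $h_{n+1}$ below by a positive constant independent of $M$. Taking $M$ large at each stage then proves the proposition.

Write $u(i)$ for the value of $\nu_n$ on $L_i$, and put $w_i:=v_iu(i)$ and $W_i:=w_0+\dots+w_i$. By monotonicity, $W_i\ge u(0)\ge2^{-r-M}/(n+2)$. Apply Lemma \ref{lem:time}(3) to $L_0\cup\dots\cup L_i$. Its error term is at most $de^{-M}$, which is at most $\delta W_i$ for large $M$. The net flow out of this set in one step is $\max(v_i,v_{i+1})(u(i)-u(i+1))/d$. Hence
$$v_i\big(u(i)-u(i+1)\big)\le2d\delta W_i=\kappa W_i/4.$$

Put $\theta_i:=W_i/w_i$, so that $\theta_0=1$ and $\theta_{i+1}=1+\theta_iw_i/w_{i+1}$. If $\theta_i\le1/\kappa$, the last display gives $u(i+1)\ge\frac34u(i)$. Then $\theta_{i+1}\le1+\frac83\theta_i\le4\theta_i$, and if $r\le i<m$ we even have $\theta_{i+1}\le1+\frac23\theta_i$. By induction, $\theta_i\le1/\kappa$ for all $i\le m$. Beyond $m$, the function $u$ is nonincreasing and the levels halve every $T$ steps. Thus
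\begin{equation}\label{eq:tails}
W_i\le w_{i+1}/\kappa\quad(i<m),\qquad\sum_{l>i}w_l\le2Tw_{i+1}\quad(i\ge m).
\end{equation}

Now let $A\subset\G$, and put $\alpha_i:=|A\cap L_i|/v_i$. The edges inside $L_i$ contribute at least $\frac{\varepsilon_0}2\sum_{L_i}\nu_n|1_A-\alpha_i|$ to $\mathcal E_{\nu_n}(A)$. The edges between $L_i$ and $L_{i+1}$ contribute at least $w_{i+1}|\alpha_i-\alpha_{i+1}|$. By the triangle inequality and \eqref{eq:tails},
$$\min\big(\nu_n(A),\nu_n(A^c)\big)\le\sum\nu_n|1_A-\alpha_m|\le\Big(\frac2{\varepsilon_0}+\frac1\kappa+2T\Big)\mathcal E_{\nu_n}(A).$$
The walk stays put with probability at least $\frac12$, so $\frac12\mu_{n+1}\le\nu_n\le\frac32\mu_{n+1}$. The same inequality therefore holds for $\mu_{n+1}$ with an extra factor $3$. The constant is independent of $M$, as required.
\end{proof}

\section{Metric balls}\label{sec:balls}

In this section $\G$ is an $\varepsilon$-expander at all scales. The following lemma says that a ball can agree locally with a much larger ball at only a few of its points.

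\begin{lem}\label{lem:osc}
Let $B\subset B'$ be balls with $|B|\le|B'|/2$, and let $t\ge1$ be an integer. Then the set $S:=\{z\in B\mid B(z,t)\cap B'\subset B\}$ has at most $(1+\varepsilon)^{-t}|B|$ elements.
\end{lem}

\begin{proof}
Let $S_i$ be the set of points of $B'$ within distance $i$ of $S$. For $i\le t$ we have $S_i\subset B$, so expansion of $B'$ gives $|S_{i+1}|\ge(1+\varepsilon)|S_i|$. Hence $|B|\ge|S_t|\ge(1+\varepsilon)^t|S|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:balls}]
First, $\omega\ge1+\varepsilon$. Indeed, let $x,y$ be at distance $2r+1$, and let $B:=B(x,2r+1)$. One of the disjoint sets $B(x,r)$ and $B(y,r)\cap B$ fills at most half of $B$. By expansion, that set has at least $(1+\varepsilon)^r$ points.

Put $\alpha:=\log\omega$ and $k:=1+\log K$. Let $t$ and $g$ be the least integers with
$$t\log(1+\varepsilon)>2(k+\log2),\qquad g\log(1+\varepsilon)\ge4k+\log2,$$
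and let $M:=4(d+1)^t$. Then $gM\le K^p$ for some $p=p(d,\varepsilon)$. Suppose that more than $gM$ radii satisfy $V(\ell)\le K\omega^\ell$. Among them choose $\ell_0<\dots<\ell_M=:L$ with gaps at least $g$.

We construct a random point in a chain of balls with these radii. Let $N$ be large and choose $x$ with $|B(x,N)|\ge\omega^N$. Fix a spanning tree of geodesics from $x$, and let $Y$ be uniform in $B(x,N)$. Let $Y_j$ be the $j$th vertex of the tree path from $x=Y_0$ to $Y$, with $Y_j:=Y$ once the path has ended. Then $Y_j$ is a function of $Y_{j+1}$. The Shannon entropies satisfy $H(Y_j)\le j\log(d+1)$ and $H(Y_N)\ge\alpha N$.

As in Pliss's lemma, choose $n\le N$ to maximize $H(Y_n)-(\alpha-\frac1L)n$. The maximum is at least $N/L$, so $n\ge L$ if $N$ is large. Put $Z:=Y_n$, $X_i:=Y_{n-\ell_i}$ and $B_i:=B(X_i,\ell_i)$. Then $Z\in B_0\subset\dots\subset B_M$, and by maximality
\begin{equation}\label{eq:entropy}
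H(Z\mid X_i)=H(Y_n)-H(Y_{n-\ell_i})\ge\alpha\ell_i-1.
\end{equation}

The sets $B_i\cap B(Z,t)$ increase with $i$ and have at most $M/4$ elements. So there is a deterministic $i<M$ such that, with probability at least $\frac34$,
\begin{equation}\label{eq:ev1}
B_i\cap B(Z,t)=B_{i+1}\cap B(Z,t).
\end{equation}
The random variable $\log(K\omega^{\ell_{i+1}}/|B_{i+1}|)$ is nonnegative, and by \eqref{eq:entropy} its mean is at most $k$. So with probability at least $\frac34$ it is at most $4k$, in which case
\begin{equation}\label{eq:ev2}
|B_{i+1}|\ge Ke^{-4k}\omega^{\ell_i+g}\ge2K\omega^{\ell_i}\ge2|B_i|.
\end{equation}

Let $E$ be the event that \eqref{eq:ev1} and \eqref{eq:ev2} both hold, so that $\mathbb P(E)\ge\frac12$. The vertex $X_i$ determines $B_i$ and $B_{i+1}$. Given $X_i$, the point $Z$ takes at most $K\omega^{\ell_i}$ values. On $E$ it takes at most $(1+\varepsilon)^{-t}K\omega^{\ell_i}$ values, by Lemma \ref{lem:osc}. Conditioning on whether $E$ occurs, we get
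$$H(Z\mid X_i)\le\log2+\log K+\alpha\ell_i-\tfrac t2\log(1+\varepsilon)<\alpha\ell_i-1.$$
This contradicts \eqref{eq:entropy}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} I.~Benjamini and G.~Kozma, \emph{Nonamenable Liouville graphs}, arXiv:1010.3365.

\bibitem{BNSWW} J.~Brodzki, G.~Niblo, J.~\v Spakula, R.~Willett and N.~Wright, \emph{Uniform local amenability}, J. Noncommut. Geom. 7 (2013), 583--603.

\bibitem{Fill} J.~A.~Fill, \emph{Eigenvalue bounds on convergence to stationarity for nonreversible Markov chains, with an application to the exclusion process}, Ann. Appl. Probab. 1 (1991), 62--87.

\bibitem{FvL} M.~Fraczyk and W.~van Limbeek, \emph{Heat kernels are not uniform expanders}, Ann. H. Lebesgue 7 (2024), 1301--1321. Numbering follows arXiv:1905.13584.

\bibitem{HLW} S.~Hoory, N.~Linial and A.~Wigderson, \emph{Expander graphs and their applications}, Bull. Amer. Math. Soc. 43 (2006), 439--561.

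\bibitem{HL} T.~Hutchcroft and I.~M.~Lopez, \emph{A relation between isoperimetry and total variation decay with applications to graphs of non-negative Ollivier--Ricci curvature}, arXiv:2411.04988.

\bibitem{KO} J.~F.~C.~Kingman and S.~Orey, \emph{Ratio limit theorems for Markov chains}, Proc. Amer. Math. Soc. 15 (1964), 907--910.

\bibitem{LP} J.~R.~Lee and Y.~Peres, \emph{Harmonic maps on amenable graphs and a diffusive lower bound for random walks}, Ann. Probab. 41 (2013), 3392--3419.

\bibitem{LS} L.~Lov\'asz and M.~Simonovits, \emph{Random walks in a convex body and an improved volume algorithm}, Random Structures Algorithms 4 (1993), 359--412.

\bibitem{LO} R.~Lyons and S.~Oveis Gharan, \emph{Sharp bounds on random walk eigenvalues via spectral embedding}, Int. Math. Res. Not. (2018), 7555--7605.

\bibitem{Salez} J.~Salez, \emph{Sparse expanders have negative curvature}, Geom. Funct. Anal. 32 (2022), 1486--1513.

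\bibitem{Wang} C.~Wang, S.~Balasubramanian, Y.~Han, E.~Lake, X.~Chen and Z.-C.~Yang, \emph{Exponentially slow thermalization in 1D fragmented dynamics}, arXiv:2501.13930.

\bibitem{Woess} W.~Woess, \emph{Random walks on infinite graphs and groups}, Cambridge Tracts in Mathematics 138, Cambridge University Press, 2000.

\end{thebibliography}

\end{document}
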